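\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Disk counting statistics of the Mittag-Leffler ensemble \\ in the critical regime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

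\begin{abstract}
Charlier and Lenells found four terms in the large $n$ expansion of the joint moment generating function of disk counts in the Mittag-Leffler ensemble, for radii that merge on the scale $n^{-1/2}$ in the bulk or at the edge. We give a short, self-contained proof of both results. It rests on one estimate for a Fourier integral along a fixed line; the rest is Taylor's formula. The proof also lowers the error term from $\bigO((\ln n)^{2}/n)$ to $\bigO(1/n)$, as they had predicted.
\end{abstract}

\section{Introduction and statement of results}

The number of points that a planar Coulomb gas places in a disk has been studied in detail over the last decade, see e.g.\ \cite{CE,Lacroix,FL,Charlier,CL,ACCL,Noda2}. This note concerns the two main theorems of Charlier and Lenells \cite{CL}, which describe the joint law of these numbers for several disks of nearly equal radii. Our aim is to prove them by a simpler method.

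\medskip Fix $b>0$ and $\alpha>-1$. In the Mittag-Leffler ensemble, the points $z_{1},\ldots,z_{n}\in\C$ have joint density proportional to
\begin{align}\label{density}
\prod_{1\leq j<k\leq n}|z_{k}-z_{j}|^{2}\prod_{j=1}^{n}|z_{j}|^{2\alpha}e^{-n|z_{j}|^{2b}}.
\end{align}
For large $n$ they fill the centered disk of radius $b^{-\frac{1}{2b}}$. Write $\mathrm{N}(y):=\#\{j:|z_{j}|<y\}$. Given $m\geq 1$, real numbers $\s_{1}<\ldots<\s_{m}$ and $r\in(0,b^{-\frac{1}{2b}}]$, all independent of $n$, we consider for large $n$
\begin{align}\label{def En}
\mathcal{E}_{n}:=\E\bigg[\prod_{\ell=1}^{m}e^{u_{\ell}\mathrm{N}(r_{\ell})}\bigg],\qquad r_{\ell}:=r\bigg(1+\frac{\sqrt{2}\,\s_{\ell}}{r^{b}\sqrt{n}}\bigg)^{\frac{1}{2b}}.
\end{align}
One speaks of the bulk regime if $r<b^{-\frac{1}{2b}}$ and of the edge regime if $r=b^{-\frac{1}{2b}}$. The vector $\vec{u}=(u_{1},\ldots,u_{m})$ will range over
\begin{align*}
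\mathcal{U}:=\big\{\vec{u}\in\C^{m}:|\im u_{1}|+\ldots+|\im u_{m}|<\tfrac{\pi}{2}\big\}.
\end{align*}

The results involve four functions from \cite{CL}, whose dependence on $\vec{u}$ and $\s_{1},\ldots,\s_{m}$ we suppress. Put
\begin{align*}
U:=u_{1}+\ldots+u_{m},\qquad \Omega_{\ell}:=e^{u_{\ell}+\ldots+u_{m}},\qquad \Omega_{m+1}:=1,\qquad \omega_{\ell}:=\Omega_{\ell}-\Omega_{\ell+1},
\end{align*}
and $\erfc(t):=\frac{2}{\sqrt{\pi}}\int_{t}^{\infty}e^{-x^{2}}dx$. For $t\in\R$, let
\begin{align*}
&\HH_{1}(t):=1+\sum_{\ell=1}^{m}\frac{\omega_{\ell}}{2}\erfc(t-\s_{\ell}), &&
\GG_{1}(t):=\sum_{\ell=1}^{m}\frac{\omega_{\ell}\,e^{-(t-\s_{\ell})^{2}}\q_{1}(t,\s_{\ell})}{3\sqrt{2\pi}\,\HH_{1}(t)},\\
&\HH_{2}(t):=1-e^{-U}\sum_{\ell=1}^{m}\frac{\omega_{\ell}}{2}\erfc(t+\s_{\ell}), &&
\GG_{2}(t):=\sum_{\ell=1}^{m}\frac{\omega_{\ell}\,e^{-(t-\s_{\ell})^{2}}\q_{2}(t,\s_{\ell})}{18\sqrt{2\pi}\,\HH_{1}(t)},
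\end{align*}
where
\begin{align*}
\q_{1}(t,s)&:=1-2s^{2}+ts-5t^{2},\\
\q_{2}(t,s)&:=50t^{5}-70t^{4}s-t^{3}(73-62s^{2})+t^{2}s(33-50s^{2})\\
&\qquad -t(3+18s^{2}-16s^{4})-s(3-22s^{2}+8s^{4}).
\end{align*}
We use the principal branch of $\ln$, except that $\ln\mathcal{E}_{n}$ stands for the analytic logarithm on $\mathcal{U}$ that is real on $\R^{m}$; it is written out in \eqref{exact} below. All the other logarithms and quotients that we need make sense by the following lemma.

\begin{lemma}\label{lemma:convex}
For each compact $K\subset\mathcal{U}$ there is a compact convex set $V\subset\{z:\re z>0\}$ such that
\begin{align*}
1+\sum_{\ell=1}^{m}\omega_{\ell}p_{\ell}\in V\qquad\mbox{whenever }\vec{u}\in K\mbox{ and }0\leq p_{1}\leq\ldots\leq p_{m}\leq 1.
\end{align*}
In particular $1$, $e^{U}$ and $\HH_{1}(t)$ belong to $V$. Moreover,
\begin{align}\label{reflection}
\ln\HH_{1}(-t)-U=\ln\HH_{2}(t),\qquad t\in\R.
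\end{align}
\end{lemma}
\begin{proof}
With $p_{0}:=0$ and $p_{m+1}:=1$, the number in question is the convex combination $\sum_{\ell=1}^{m+1}(p_{\ell}-p_{\ell-1})\Omega_{\ell}$. Each $\Omega_{\ell}$ has positive real part, so we may take for $V$ the convex hull of $\{\Omega_{\ell}:\vec{u}\in K,\ 1\leq\ell\leq m+1\}$. From $\erfc(x)+\erfc(-x)=2$ and $1+\sum_{\ell}\omega_{\ell}=e^{U}$ we get $\HH_{1}(-t)=e^{U}\HH_{2}(t)$. This gives \eqref{reflection}, whose left-hand side has imaginary part in $(-\pi,\pi)$.
\end{proof}

We now state the two theorems.

\begin{theorem}[Bulk regime]\label{thm:bulk}
Let $r\in(0,b^{-\frac{1}{2b}})$. As $n\to+\infty$,
\begin{align}\label{main}
\ln\mathcal{E}_{n}=C_{1}n+C_{2}\sqrt{n}+C_{3}+\frac{C_{4}}{\sqrt{n}}+\bigO\bigg(\frac{1}{n}\bigg)
\end{align}
uniformly for $\vec{u}$ in compact subsets of $\mathcal{U}$, where
\begin{align*}
C_{1}&=br^{2b}\,U,\qquad C_{2}=\sqrt{2}\,br^{b}\int_{0}^{+\infty}(\ln\HH_{1}+\ln\HH_{2})\,dt,\\
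C_{3}&=-\Big(\frac{1}{2}+\alpha\Big)U+4b\int_{0}^{+\infty}t\,(\ln\HH_{1}-\ln\HH_{2})\,dt+\sqrt{2}\,b\int_{-\infty}^{+\infty}\GG_{1}\,dt,\\
C_{4}&=\frac{6\sqrt{2}\,b}{r^{b}}\int_{0}^{+\infty}t^{2}(\ln\HH_{1}+\ln\HH_{2})\,dt+\frac{b}{r^{b}}\int_{-\infty}^{+\infty}\Big(4t\,\GG_{1}-\frac{\GG_{1}^{2}}{\sqrt{2}}+\GG_{2}\Big)dt.
\end{align*}
Every partial derivative $\partial_{u_{1}}^{k_{1}}\cdots\partial_{u_{m}}^{k_{m}}$ of the error term is also $\bigO(1/n)$.
\end{theorem}

\begin{theorem}[Edge regime]\label{thm:edge}
Let $r=b^{-\frac{1}{2b}}$, so that $r_{\ell}=b^{-\frac{1}{2b}}(1+\sqrt{2b}\,\s_{\ell}/\sqrt{n})^{\frac{1}{2b}}$. Then all conclusions of Theorem \ref{thm:bulk} hold with
\begin{align*}
C_{1}&=U,\qquad C_{2}=\sqrt{2b}\int_{0}^{+\infty}\ln\HH_{2}\,dt,\\
C_{3}&=\Big(\frac{1}{2}+\alpha\Big)\ln\HH_{2}(0)-4b\int_{0}^{+\infty}t\ln\HH_{2}\,dt+\sqrt{2}\,b\int_{-\infty}^{0}\GG_{1}\,dt,\\
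C_{4}&=6\sqrt{2}\,b^{\frac{3}{2}}\int_{0}^{+\infty}t^{2}\ln\HH_{2}\,dt+b^{\frac{3}{2}}\int_{-\infty}^{0}\Big(4t\,\GG_{1}-\frac{\GG_{1}^{2}}{\sqrt{2}}+\GG_{2}\Big)dt\\
&\qquad-\frac{1+6\alpha+6\alpha^{2}}{12\sqrt{2b}}\,\frac{\HH_{2}'(0)}{\HH_{2}(0)}+\Big(\frac{1}{2}+\alpha\Big)\sqrt{b}\,\GG_{1}(0).
\end{align*}
\end{theorem}

\begin{remark}
These are \cite[Theorems 1.2 and 1.3]{CL} in a slightly stronger form. There the error is $\bigO((\ln n)^{2}/n)$, and the uniformity is for $|u_{\ell}-x_{\ell}|\leq\delta$, with $x_{\ell}\in\R$ and some $\delta>0$; here one can take $\delta=1/m$. The bound $\bigO(1/n)$ was conjectured in \cite[Remark 1.4]{CL}. Differentiating at $\vec{u}=\vec{0}$ gives the same improvement for all joint cumulants of $\mathrm{N}(r_{1}),\ldots,\mathrm{N}(r_{m})$.
\end{remark}

\textbf{Method.} By rotation invariance, $\ln\mathcal{E}_{n}$ is a sum of $n$ terms built from the incomplete gamma function. The proof in \cite{CL}, modeled on \cite{Charlier}, cuts this sum into six ranges in the bulk and four at the edge. It inserts Temme's uniform expansion, re-expands it in a window of width of order $\sqrt{n\ln n}$, and applies Riemann sum formulas from \cite{Charlier}. Several pieces then contain growing and oscillating terms, which cancel in the end.

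We show instead that the exact summand is a $C^{3}$ function of a rescaled index $t$ and of a parameter $\eps\asymp n^{-1/2}$, including at $\eps=0$, and that it differs from a step function by $\bigO(e^{-|t|/4})$, with the same bound for its derivatives. The sum can then be turned into an integral \emph{before} anything is expanded, and the integrand can be expanded in $\eps$ with an integrable remainder. No window is needed and nothing oscillates. The two regimes differ only in the upper limit of integration. We do not use any asymptotic result from the literature, not even Stirling's formula.

\medskip\textbf{Related works.} The ingredients are classical. The product formula \eqref{product} goes back to Kostlan \cite{Kostlan} for $(b,\alpha)=(1,0)$, and is the starting point of \cite{Charlier,CL} as well. Our variable $t$ is that of \cite{CL}. The inversion integral \eqref{inversion} underlies Temme's expansion \cite{Temme}; he moves the contour to a saddle point, whereas we leave it fixed. Expanding such an integral amounts to an Edgeworth expansion \cite[Chapter XVI]{Feller}, and Fenzl and Lambert \cite{FL} used Edgeworth expansions to reach the term of order $1$ for the Ginibre ensemble with $m=1$. For related expansions of the incomplete gamma function, see \cite{NOD}. Lemma \ref{lemma:sum} is an instance of the Euler--Maclaurin formula, a standard tool for radial ensembles \cite{BKS,Noda1}. Byun and Lee \cite{BL} apply its first-order form directly to powers of the incomplete gamma function.

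The method of \cite{CL} was extended to hard edges in \cite{ACCL}. Noda \cite{Noda1,Noda2} has treated general smooth radial potentials by Laplace's method, with merging radii in \cite{Noda2}. His expansions stop at the term of order $1$ and his assumptions exclude $b\neq1$, so they do not contain the theorems above.

\section{Proof of Theorem \ref{thm:bulk}}\label{section:bulk}

Up to and including Lemma \ref{lemma:taylor}, we allow any $r\in(0,b^{-\frac{1}{2b}}]$. We fix a compact set $K\subset\mathcal{U}$ and take $n$ large. The letters $c,C$ denote positive constants that may change from line to line, and all estimates are uniform for $\vec{u}\in K$.

\medskip Let $W$ be a radial weight. Expanding the two Vandermonde determinants and integrating over the angles gives
\begin{align*}
\int_{\C^{n}}\prod_{j<k}|z_{k}-z_{j}|^{2}\prod_{j=1}^{n}W(|z_{j}|)\,d^{2}z_{j}=n!\prod_{j=1}^{n}2\pi\int_{0}^{+\infty}\rho^{2j-1}W(\rho)\,d\rho.
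\end{align*}
Apply this to $\rho^{2\alpha}e^{-n\rho^{2b}}$, and to the same weight multiplied by $\prod_{\ell}e^{u_{\ell}\one_{\rho<r_{\ell}}}=1+\sum_{\ell}\omega_{\ell}\one_{\rho<r_{\ell}}$. Taking the ratio and using $n\rho^{2b}$ as the variable of integration, we find
\begin{align}\label{product}
\mathcal{E}_{n}=\prod_{j=1}^{n}\bigg(1+\sum_{\ell=1}^{m}\omega_{\ell}\,\PP\big(X_{(j+\alpha)/b}<nr_{\ell}^{2b}\big)\bigg),
\end{align}
where $X_{a}$ is a gamma random variable, with density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,+\infty)$.

We rescale $X_{a}$ as follows. For $\eps,t\in\R$ with $\eps\neq0$ and $\eps t<1$, let
\begin{align}\label{def Y}
Y_{\eps,t}:=\frac{\eps}{2}X_{a}-\frac{1}{\eps},\qquad a=\frac{2}{\eps^{2}(1-\eps t)},
\end{align}
and let $Y_{0,t}$ be normal with mean $t$ and variance $\frac{1}{2}$. Define
\begin{align}\label{def F L}
F(\eps,t,s):=\PP(Y_{\eps,t}<s),\qquad L(\eps,t):=\ln\bigg(1+\sum_{\ell=1}^{m}\omega_{\ell}F(\eps,t,\s_{\ell})\bigg),
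\end{align}
and
\begin{align*}
h:=\frac{\sqrt{2}}{r^{b}\sqrt{n}},\qquad \nu:=br^{2b}n=\frac{2b}{h^{2}}\leq n,\qquad \tau(x):=\frac{1}{h}\Big(1-\frac{\nu}{x}\Big)\quad(x>0).
\end{align*}
For $(\eps,t)=(h,\tau(x))$ we have $a=x/b$. Since also $nr_{\ell}^{2b}=2h^{-2}(1+h\s_{\ell})$, it follows that $\PP(X_{x/b}<nr_{\ell}^{2b})=F(h,\tau(x),\s_{\ell})$. Thus \eqref{product} becomes
\begin{align}\label{exact}
\ln\mathcal{E}_{n}=\sum_{j=1}^{n}f(j+\alpha),\qquad f(x):=L(h,\tau(x)).
\end{align}

What we need about $F$ is proved in Appendix \ref{section:gamma}. We use Lemma \ref{lemma:gamma} with $\theta=br^{2b}/2$, on its domain
\begin{align}\label{def D}
D:=\{(\eps,t)\in\R^{2}:|\eps|<\eps_{0},\ \theta<1-\eps t<3\}.
\end{align}
Note that $(h,\tau(x))\in D$ for $\nu/3<x<2n$.

\begin{lemma}\label{lemma:L}
The function $L$ is $C^{3}$ on $D$. For every partial derivative $\partial$ in $(\eps,t)$ of order $0$, $1$, $2$ or $3$,
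\begin{align}\label{bound L}
\big|\partial\big(L(\eps,t)-U\one_{t<0}\big)\big|\leq Ce^{-|t|/4},\qquad(\eps,t)\in D,\ t\neq0.
\end{align}
For fixed $t$, as $\eps\to0$,
\begin{align}\label{expansion L}
L(\eps,t)=\ln\HH_{1}(t)+\frac{\eps}{\sqrt{2}}\,\GG_{1}(t)+\frac{\eps^{2}}{2\sqrt{2}}\Big(\GG_{2}(t)-\frac{\GG_{1}(t)^{2}}{\sqrt{2}}\Big)+\bigO(\eps^{3}).
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:convex}, the argument of the logarithm in \eqref{def F L} stays in the convex set $V$, which contains $1$ and $e^{U}$ and on which each derivative of $\ln$ is bounded. Hence
\begin{align}\label{lipschitz}
|L(\eps,t)-U\one_{t<0}|\leq C\sum_{\ell=1}^{m}|F(\eps,t,\s_{\ell})-\one_{t<0}|\qquad\mbox{whenever }\eps t<1,
\end{align}
and \eqref{bound L} follows from Lemma \ref{lemma:gamma} (i) and the chain rule. By Lemma \ref{lemma:gamma} (ii), the same argument equals $\HH_{1}\cdot\big(1+\frac{\eps}{\sqrt{2}}\GG_{1}+\frac{\eps^{2}}{2\sqrt{2}}\GG_{2}+\bigO(\eps^{3})\big)$, which gives \eqref{expansion L}.
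\end{proof}

Next we replace the sum by an integral. Set
\begin{align*}
j_{0}:=\lfloor\nu/2\rfloor,\qquad\beta_{1}:=\frac{1}{2}+\alpha,\qquad\beta_{2}:=\frac{1+6\alpha+6\alpha^{2}}{12}.
\end{align*}

\begin{lemma}\label{lemma:sum}
As $n\to+\infty$,
\begin{align*}
\ln\mathcal{E}_{n}=\nu U+\int_{j_{0}}^{n}\big(f(x)-U\one_{x<\nu}\big)dx+\beta_{1}\big(f(n)-U\big)+\beta_{2}f'(n)+\bigO(n^{-1}).
\end{align*}
\end{lemma}
\begin{proof}
On $(\nu/3,2n)$ we have $|\tau(x)|\geq ch|x-\nu|$, and $\tau^{(k)}(x)=\bigO(h^{2k-1})=\bigO(h^{k})$ for $k=1,2,3$. So \eqref{bound L} gives, on this interval,
\begin{align}\label{bound f}
\Big|\frac{d^{k}}{dx^{k}}\big(f(x)-U\one_{x<\nu}\big)\Big|\leq Ch^{k}e^{-ch|x-\nu|},\qquad 0\leq k\leq3,\ x\neq\nu.
\end{align}
Let $g:=f-U$. Since $X_{a}$ is stochastically increasing in $a$, Lemma \ref{lemma:gamma} (i) shows that for $1\leq j\leq j_{0}$,
\begin{align*}
0\leq1-F(h,\tau(j+\alpha),\s_{\ell})\leq1-F(h,\tau(j_{0}+\alpha),\s_{\ell})\leq Ce^{-c\sqrt{n}}.
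\end{align*}
By \eqref{lipschitz}, it follows that $\sum_{j\leq j_{0}}g(j+\alpha)=\bigO(e^{-c\sqrt{n}})$.

The remaining terms telescope. Put $G(x):=\int_{j_{0}}^{x}g+\beta_{1}g(x)+\beta_{2}g'(x)$. For $j_{0}<j\leq n$, Taylor's formula at $j$ gives
\begin{align*}
G(j)-G(j-1)&=g(j)+\Big(\beta_{1}-\frac{1}{2}\Big)g'(j)+\Big(\frac{1}{6}-\frac{\beta_{1}}{2}+\beta_{2}\Big)g''(j)+\bigO(R_{j})\\
&=g(j)+\alpha g'(j)+\frac{\alpha^{2}}{2}g''(j)+\bigO(R_{j})=g(j+\alpha)+\bigO(R_{j}),
\end{align*}
where $R_{j}$ is the maximum of $|g'''|$ on $[j-1,j+|\alpha|]$. By \eqref{bound f}, we have $G(j_{0})=\bigO(e^{-c\sqrt{n}})$ and
\begin{align*}
\sum_{j_{0}<j\leq n}R_{j}\leq Ch^{3}\sum_{j\in\mathbb{Z}}e^{-ch|j-\nu|}=\bigO(h^{2}).
\end{align*}
Therefore \eqref{exact} yields $\ln\mathcal{E}_{n}=nU+G(n)+\bigO(n^{-1})$. This is the claim, because $j_{0}<\nu\leq n$ implies $nU+\int_{j_{0}}^{n}g=\nu U+\int_{j_{0}}^{n}(f-U\one_{x<\nu})\,dx$.
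\end{proof}

It remains to expand the integral. Let
\begin{align*}
T:=\tau(n)=\frac{1-br^{2b}}{h},\qquad\Lambda_{0}(t):=\ln\HH_{1}(t)-U\one_{t<0}.
\end{align*}
By \eqref{reflection}, $\Lambda_{0}(t)=\ln\HH_{2}(-t)$ for $t<0$.

\begin{lemma}\label{lemma:taylor}
As $n\to+\infty$,
\begin{align*}
\int_{j_{0}}^{n}\big(f(x)-U\one_{x<\nu}\big)dx&=\sqrt{2}\,br^{b}\sqrt{n}\int_{-\infty}^{T}\Lambda_{0}\,dt+b\int_{-\infty}^{T}\big(4t\Lambda_{0}+\sqrt{2}\,\GG_{1}\big)dt\\
&\quad+\frac{b}{r^{b}\sqrt{n}}\int_{-\infty}^{T}\Big(6\sqrt{2}\,t^{2}\Lambda_{0}+4t\,\GG_{1}-\frac{\GG_{1}^{2}}{\sqrt{2}}+\GG_{2}\Big)dt+\bigO(n^{-1}),
\end{align*}
and the three integrands on the right are $\bigO(e^{-|t|/5})$ on $\R$.
\end{lemma}
\begin{proof}
The substitution $t=\tau(x)$, that is $x=\nu/(1-ht)$, turns the left-hand side into
\begin{align*}
\frac{2b}{h}\int_{\tau(j_{0})}^{T}\Lambda(h,t)\,dt,\qquad\Lambda(\eps,t):=\frac{L(\eps,t)-U\one_{t<0}}{(1-\eps t)^{2}}.
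\end{align*}
By \eqref{bound L}, $|\partial_{\eps}^{k}\Lambda|\leq Ce^{-|t|/5}$ on $D$ for $k\leq3$ and $t\neq0$. For $t$ in the range of integration, $D$ contains the segment $[0,h]\times\{t\}$. Taylor's formula in $\eps$, with the coefficients read off from \eqref{expansion L}, thus gives
\begin{align*}
\Lambda(h,t)=\Lambda_{0}+h\Big(2t\Lambda_{0}+\frac{\GG_{1}}{\sqrt{2}}\Big)+\frac{h^{2}}{2\sqrt{2}}\Big(6\sqrt{2}\,t^{2}\Lambda_{0}+4t\,\GG_{1}-\frac{\GG_{1}^{2}}{\sqrt{2}}+\GG_{2}\Big)+\bigO\big(h^{3}e^{-|t|/5}\big).
\end{align*}
The three coefficients are $\bigO(e^{-|t|/5})$ on $\R$, since $\{0\}\times\R\subset D$. Now integrate and multiply by $2b/h$. The remainder contributes $\bigO(h^{2})$, and replacing $\tau(j_{0})\leq-1/h$ by $-\infty$ costs $\bigO(e^{-c\sqrt{n}})$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:bulk}]
Here $br^{2b}<1$, so $T\geq c\sqrt{n}$ and $n-\nu\geq cn$. Up to errors $\bigO(e^{-c\sqrt{n}})$, we may therefore replace $T$ by $+\infty$ in Lemma \ref{lemma:taylor} and, by \eqref{bound f}, replace $f(n)$ and $f'(n)$ by $0$ in Lemma \ref{lemma:sum}. Since
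\begin{align*}
\int_{-\infty}^{+\infty}t^{k}\Lambda_{0}\,dt=\int_{0}^{+\infty}t^{k}\big(\ln\HH_{1}+(-1)^{k}\ln\HH_{2}\big)dt,\qquad k=0,1,2,
\end{align*}
the two lemmas give \eqref{main} with the stated constants. The integrals converge locally uniformly in $\vec{u}$, so the error term is analytic on $\mathcal{U}$, and Cauchy's estimates bound its derivatives.
\end{proof}

\section{Proof of Theorem \ref{thm:edge}}

Now $r^{b}=b^{-1/2}$, so that $\nu=n$, $T=0$, $h=\sqrt{2b/n}$ and $\tau'(n)=1/\sqrt{2bn}$. The integrals in Lemma \ref{lemma:taylor} run over $(-\infty,0)$, and
\begin{align*}
\int_{-\infty}^{0}t^{k}\Lambda_{0}\,dt=(-1)^{k}\int_{0}^{+\infty}t^{k}\ln\HH_{2}\,dt,\qquad k=0,1,2.
\end{align*}
This accounts for all the integrals in $C_{2}$, $C_{3}$ and $C_{4}$. By Lemma \ref{lemma:L} and \eqref{reflection}, the boundary values in Lemma \ref{lemma:sum} are
\begin{align*}
f(n)-U&=L(h,0)-U=\ln\HH_{2}(0)+\frac{\sqrt{b}}{\sqrt{n}}\,\GG_{1}(0)+\bigO(n^{-1}),\\
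f'(n)&=\frac{\partial_{t}L(h,0)}{\sqrt{2bn}}=-\frac{1}{\sqrt{2bn}}\,\frac{\HH_{2}'(0)}{\HH_{2}(0)}+\bigO(n^{-1}).
\end{align*}
Multiplied by $\beta_{1}$ and $\beta_{2}$ respectively, they give the remaining terms of $C_{3}$ and $C_{4}$, while $\nu U=C_{1}n$. The derivatives of the error term are bounded as before. \qed

\appendix
\section{Uniform estimates for the incomplete gamma function}\label{section:gamma}

For $\eps>0$, the function $F$ in \eqref{def F L} is the normalized incomplete gamma function with parameter $a$ as in \eqref{def Y} and argument $2\eps^{-2}(1+\eps s)$. The next lemma shows that it continues smoothly through $\eps=0$.

\begin{lemma}\label{lemma:gamma}
There is an absolute constant $\eps_{0}\in(0,1)$ with the following property. Fix $\theta\in(0,1)$ and $s\in\R$, and define $D$ by \eqref{def D}.
\begin{itemize}
\item[(i)] The function $F(\cdot,\cdot,s)$ is $C^{3}$ on $D$. For every partial derivative $\partial$ in $(\eps,t)$ of order $0$, $1$, $2$ or $3$,
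\begin{align*}
\big|\partial\big(F(\eps,t,s)-\one_{t<0}\big)\big|\leq Ce^{-|t|/4},\qquad(\eps,t)\in D,\ t\neq0.
\end{align*}
\item[(ii)] For fixed $t$, as $\eps\to0$,
\begin{align*}
F(\eps,t,s)=\frac{1}{2}\erfc(t-s)+\frac{e^{-(t-s)^{2}}}{\sqrt{\pi}}\bigg(\frac{\q_{1}(t,s)}{6}\,\eps+\frac{\q_{2}(t,s)}{72}\,\eps^{2}\bigg)+\bigO(\eps^{3}).
\end{align*}
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $w=\sigma+i\xi$ with $\sigma=\pm1$ and $\xi\in\R$. For $\eps\neq0$ we have $\E e^{wY_{\eps,t}}=e^{-w/\eps}(1-\eps w/2)^{-a}$. We write this as $e^{\phi(w)}$, where
\begin{align}\label{def phi}
\phi(w)=\frac{tw+\psi}{1-\eps t},\qquad\psi:=-\frac{2}{\eps^{2}}\ln\Big(1-\frac{\eps w}{2}\Big)-\frac{w}{\eps}=\int_{0}^{1}\frac{w^{2}v\,dv}{2-\eps wv}.
\end{align}
With the last expression for $\psi$, the identity $\E e^{wY_{\eps,t}}=e^{\phi(w)}$ holds at $\eps=0$ too. As $|2-\eps wv|\geq1$, we have $|\partial_{\eps}^{k}\psi|\leq k!\,|w|^{k+2}$. Hence, on $D$, each derivative of $\phi$ in $(\eps,t)$ is bounded by a polynomial in $|t|$ and $|w|$. Since $|w|\geq1$, there is an absolute integer $p\geq1$ such that, for all $\partial$ of order at most $3$,
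\begin{align}\label{poly}
|\partial e^{\phi(w)}|\leq C(1+|t|)^{p}|w|^{p}\,|e^{\phi(w)}|.
\end{align}
Take $\eps_{0}:=(3p)^{-1/2}$. For $\eps\neq0$, we use $a/2\geq1/(3\eps^{2})$ and then Bernoulli's inequality with exponent $1/(3p\eps^{2})\geq1$ to get
\begin{align*}
\frac{|e^{\phi(w)}|}{e^{\phi(\sigma)}}=\bigg(1+\frac{\eps^{2}\xi^{2}}{(2-\eps\sigma)^{2}}\bigg)^{-\frac{a}{2}}\leq\bigg(1+\frac{\eps^{2}\xi^{2}}{9}\bigg)^{-\frac{1}{3\eps^{2}}}\leq\bigg(1+\frac{\xi^{2}}{27p}\bigg)^{-p}\leq C|w|^{-2p}.
\end{align*}
By continuity, the resulting bound is also valid for $\eps=0$. Moreover, $\phi(\sigma)\leq\frac{\sigma t}{1-\eps t}+C$ by \eqref{def phi}. Combining this with \eqref{poly}, we obtain
\begin{align}\label{dominate}
\bigg|\partial\,\frac{e^{\phi(w)-sw}}{w}\bigg|\leq\frac{C(1+|t|)^{p}}{1+\xi^{2}}\exp\Big(\frac{\sigma t}{1-\eps t}\Big),\qquad(\eps,t)\in D.
\end{align}

Since $e^{\phi(w)}$ is integrable in $\xi$, Fourier inversion shows that $Y_{\eps,t}$ has density $y\mapsto\frac{1}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{\phi(w)-yw}dw$. Integrating over $y>s$ if $\sigma=1$, and over $y<s$ if $\sigma=-1$, we find
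\begin{align}\label{inversion}
F(\eps,t,s)=\one_{\sigma=1}-\frac{1}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{\phi(w)-sw}\,\frac{dw}{w}.
\end{align}
By \eqref{dominate}, we may differentiate three times under the integral sign, so $F$ is $C^{3}$ on $D$. Finally, choose $\sigma=1$ for $t<0$ and $\sigma=-1$ for $t>0$. Then $\one_{\sigma=1}=\one_{t<0}$, and the exponential in \eqref{dominate} is at most $e^{-|t|/3}$. This proves (i).

\medskip (ii) The value $F(0,t,s)=\frac{1}{2}\erfc(t-s)$ is immediate from the definition of $Y_{0,t}$. The next two Taylor coefficients can be computed under the integral sign in \eqref{inversion}. From $\psi=\frac{w^{2}}{4}+\frac{\eps w^{3}}{12}+\frac{\eps^{2}w^{4}}{32}+\ldots$ we get
\begin{align*}
\phi(w)=tw+\frac{w^{2}}{4}+\eps\,wA+\eps^{2}w\Big(tA+\frac{w^{3}}{32}\Big)+\ldots,\qquad A:=t^{2}+\frac{tw}{4}+\frac{w^{2}}{12}.
\end{align*}
With $d:=t-s$ and $B:=tA+\frac{w^{3}}{32}+\frac{wA^{2}}{2}$, the integrand of \eqref{inversion} is therefore
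\begin{align*}
e^{wd+w^{2}/4}\big(w^{-1}+\eps A+\eps^{2}B+\ldots\big).
\end{align*}
Now
\begin{align*}
\frac{1}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}w^{k}e^{wd+w^{2}/4}\,dw=\Big(\frac{\partial}{\partial d}\Big)^{k}\frac{e^{-d^{2}}}{\sqrt{\pi}},\qquad k\geq0.
\end{align*}
Apart from the factor $e^{-d^{2}}/\sqrt{\pi}$, the integration thus replaces $w,w^{2},\ldots,w^{5}$ by
\begin{align*}
-2d,\quad4d^{2}-2,\quad-8d^{3}+12d,\quad16d^{4}-48d^{2}+12,\quad-32d^{5}+160d^{3}-120d.
\end{align*}
Under this replacement,
\begin{align*}
6A&=6t^{2}+\tfrac{3}{2}tw+\tfrac{1}{2}w^{2}\ \longmapsto\ 6t^{2}-3td+2d^{2}-1,\\
72B&=72t^{3}+(18t^{2}+36t^{4})w+(6t+18t^{3})w^{2}+\tfrac{9+33t^{2}}{4}w^{3}+\tfrac{3}{2}tw^{4}+\tfrac{1}{4}w^{5}\\
&\longmapsto\ -72t^{4}d+72t^{3}d^{2}-66t^{2}d^{3}+24td^{4}-8d^{5}\\
&\qquad\ \ +36t^{3}+63t^{2}d-48td^{2}+22d^{3}+6t-3d.
\end{align*}
For $d=t-s$, these two polynomials are $-\q_{1}(t,s)$ and $-\q_{2}(t,s)$. In view of the minus sign in \eqref{inversion}, this proves (ii).
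\end{proof}

\end{document}
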